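\documentclass[11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{corl}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}

\title{Vanishing assembly maps and essential tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
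  The Strong Novikov Conjecture can be stated for the reduced or for the maximal group C*-algebra. A recent preprint of OpenAI
  exhibits a class of degree two in the kernel of a reduced assembly map. We deduce that the reduced conjecture fails in the
  strongest possible way. Every countable group embeds, injectively on rational homology in degrees at least two, into a
  finitely generated group $U$ whose reduced assembly map is zero on all of $\tilde K_*(BU)$. The maximal assembly map of $U$ is
  injective if the given group satisfies the maximal conjecture.

  The maximal conjecture remains open, but we show that it holds for all groups as soon as it holds for Bott classes of free
  abelian subgroups. In particular, it suffices to construct almost flat Fredholm bundles which detect essential tori.

  Both results come from a Kan--Thurston theorem which determines the kernels of the two assembly maps exactly.
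\end{abstract}

\section{Introduction}

The Strong Novikov Conjecture for a discrete group $G$ asserts that the assembly map from $K_*(BG)$ to the K-theory of the
group C*-algebra is rationally injective. There are two natural completions of the group algebra, and hence two maps
\[
  \mu_G^r\colon K_*(BG)\to K_*(C^*_rG),\qquad\mu_G^{\max}\colon K_*(BG)\to K_*(C^*_{\max}G).
\]
The classical proofs of special cases use flat bundles. Lusztig \cite{Lus72} worked with families of flat line bundles on tori,
Mishchenko \cite{Mis74} introduced Fredholm representations, and Kasparov \cite{Kas88} developed equivariant KK-theory from
these ideas. Fredholm representations detect classes even in the reduced algebra. Connes, Gromov, and Moscovici \cite{CGM90}
allowed bundles of small curvature. With such bundles, Hanke and Schick \cite{HS08} proved, for every group, that
$\mu_G^{\max}$ does not kill any class which is detected by a product of cohomology classes of degree at most two. Hunger
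\cite{Hun21} showed that $\mu^{\max}_G$ does not kill any class which is detected by arbitrarily flat Fredholm bundles.

It has recently become clear that the choice of completion matters. OpenAI \cite{OAI26} constructed a torsion-free group
$\Gamma\supset\Z^2$ in which the torus is homologically nontrivial, but its Bott class vanishes in $K_0(C^*_r\Gamma)$. On the
other hand, Yu \cite{Yu26} proved the maximal conjecture for related groups whose reduced assembly maps are not surjective, and
Alekseev and Finn-Sell \cite{AF26} proved reduced injectivity for lacunary hyperbolic groups. This leaves two general questions.
How much of the reduced conjecture can be saved by restricting to suitable homology classes? And which classes does one have to
understand in order to prove the maximal conjecture?

We answer the first question in Section~\ref{sec:reduced}. By Corollary~\ref{corl:vanishing}, every countable group $G$ embeds
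into a finitely generated group $U$ such that
\begin{itemize}
  \item $H_k(G;\Q)\to H_k(U;\Q)$ is injective for all $k\geq 2$,
  \item $\mu_U^r$ is zero on $\tilde K_*(BU)$, and
  \item $\mu_U^{\max}$ is injective, provided that $\mu_G^{\max}$ is rationally injective.
\end{itemize}
For instance, $G$ may be the fundamental group of a closed oriented hyperbolic manifold. Its fundamental class then survives in
the homology of $U$ and in the K-theory of $C^*_{\max}U$, but not in that of $C^*_rU$. If we wish to keep the first homology of
$G$ as well, then Theorem~\ref{thm:reduced} provides a countable group $U$ for which the kernel of $\mu^r_U$ is exactly the
annihilator of the ring generated by $H^1(U;\Q)$. No group has a larger kernel, so Lusztig's case is optimal for the reduced
algebra. Moreover, the rational cohomology ring of a group with vanishing reduced assembly map can be prescribed freely in
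degrees at least four (Theorem~\ref{thm:rings}).

The second question is treated in Section~\ref{sec:maximal}. Theorem~\ref{thm:maximal} states that the maximal conjecture holds
for all groups if and only if, for infinitely many $k$, the Bott class of $\Z^k$ survives in every finitely presented group in
which the torus $T^k$ is rationally nontrivial. If it fails for one group, then the above vanishing phenomenon occurs for the
maximal algebra in all sufficiently large degrees. The existence problem for almost flat Fredholm bundles also reduces to tori,
for every fixed coefficient algebra (Proposition~\ref{prop:fredholm tori}). We do not decide the maximal conjecture. The results
of Section~\ref{sec:reduced} use the theorem of \cite{OAI26}, which is at present a preprint, as a black box; those of
Section~\ref{sec:maximal} do not depend on it.

The main step is Theorem~\ref{thm:realization}. Given a space $Y$ and countably many maps $BG_i\to Y$, we construct a group $U$
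with the homology of $Y$ which contains all $G_i$. For either completion, the kernel of its assembly map is exactly the sum of
the kernels coming from the $G_i$. We then choose $Y$ so that each of its homology classes is swept out by a sphere, and
transport a single vanishing class along these spheres.

The construction builds on the theorem of Kan and Thurston \cite{KT76}, in the nonpositively curved form due to Leary
\cite{Lea13}, and on the use of acyclic overgroups by Baumslag, Dyer, and Heller \cite{BDH80}. Such constructions have been
applied to assembly maps by Block \cite{Blo97}, by Leary, and by Berrick, Chatterji, and Mislin \cite{BCM04}. What we add is the
exact control over the kernel in the presence of arbitrary subgroups, and the transport of vanishing classes.

\section{The two assembly maps}

All groups are countable and discrete, and all spaces are countable CW complexes. We write $K_*(X)$ for $\Z_2$-graded K-homology
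with compact supports, and $\tilde K_*(X)$ for the kernel of the map to $K_*(\mathrm{pt})$. The Chern character $\ch\colon
K_*(X)\to H_*(X;\Q)$ is a rational isomorphism. We call a connected space $X$ \emph{rational} if $\tilde H_*(X;\Z)$ is a
$\Q$-vector space. Then $\tilde K_*(X)$ is a $\Q$-vector space too, and we identify it with $\tilde H_*(X;\Q)$ by means of $\ch$.
Let $\theta_k\in K_k(T^k)$ be the class with $\ch\theta_k=[T^k]$. Its image in $K_k(C^*\Z^k)$ is the \emph{Bott class}.

For $\alpha\in\{r,\max\}$ we put
\[
  N_\alpha(G)=\ker\mu_G^\alpha\subset K_*(BG).
\]
Both assembly maps are natural for injective homomorphisms and commute with directed unions. The maximal one is natural for all
homomorphisms and commutes with all direct limits. Compatibility with exterior products gives
\begin{equation}\label{eq:products}
  N_\alpha(G)\times K_*(BH)\subset N_\alpha(G\times H).
\end{equation}
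By Atiyah's $L^2$-index theorem \cite{Ati76}, the composition of $\mu^r_G$ with the canonical trace $\tau$ is the map
$K_0(BG)\to K_0(\mathrm{pt})=\Z$. Hence
\begin{equation}\label{eq:trace}
  N_{\max}(G)\subset N_r(G)\subset\tilde K_*(BG).
\end{equation}

Higson and Kasparov \cite{HK01} proved that the Baum--Connes assembly map of an a-T-menable group is bijective, for both
completions and for arbitrary coefficients. In particular, $\mu_\Pi^\alpha$ is bijective if $\Pi$ is torsion-free and
a-T-menable. We need two consequences.

\begin{lem}\label{lem:products}
  Let $\Pi$ be torsion-free and a-T-menable, and let $G$ be any group. Under the Künneth isomorphism,
  \[
    N_\alpha(G\times\Pi)\otimes\Q=N_\alpha(G)\otimes K_*(B\Pi)\otimes\Q.
  \]
  If $\Pi$ is acyclic, then $N_\alpha(G\times\Pi)$ is the image of $N_\alpha(G)$.
\end{lem}
\begin{proof}
  Let $\Pi$ act trivially on $D=C^*_\alpha G$, so that $C^*_\alpha(G\times\Pi)=D\rtimes_\alpha\Pi$. The Higson--Kasparov theorem
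  identifies the K-theory of this algebra with $h_*(B\Pi)$, where $h_*$ is the homology theory given on finite complexes by
  $h_*(X)=KK_*(C(X),D)$. Under this identification, $\mu^\alpha_{G\times\Pi}(\eta\times\zeta)$ is the exterior product of
  $\mu_G^\alpha(\eta)\in h_*(\mathrm{pt})$ with $\zeta$. The exterior product $h_*(\mathrm{pt})\otimes K_*(X)\to h_*(X)$ is a
  rational isomorphism for all $X$. Thus, $\mu^\alpha_{G\times\Pi}$ is rationally equal to $\mu^\alpha_G\otimes\id$, which
  proves the first claim. If $\Pi$ is acyclic, then $G\to G\times\Pi$ induces isomorphisms on both the domain and the target of
  the assembly map.
\end{proof}

Next let $U$ be the fundamental group of a countable tree of groups, with vertex groups $G_v$ and edge groups $G_e$. Pimsner's
exact sequence \cite{Pim86}, which holds for both completions, is compatible with assembly (cf.\ \cite{OO01}). We obtain a
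commutative diagram with exact rows\footnote{Both rows are induced by a single exact triangle in $KK^U$, which relates $\C$ to the
algebras of functions on the vertices and on the edges of the Bass--Serre tree.}
\[
  \begin{tikzcd}[column sep=small]
    \bigoplus_eK_*(BG_e)\ar[r]\ar[d] & \bigoplus_vK_*(BG_v)\ar[r]\ar[d] & K_*(BU)\ar[r,"\partial"]\ar[d] &
    \bigoplus_eK_{*-1}(BG_e)\ar[d] \\
    \bigoplus_eK_*(C^*_\alpha G_e)\ar[r] & \bigoplus_vK_*(C^*_\alpha G_v)\ar[r] & K_*(C^*_\alpha U)\ar[r] &
    \bigoplus_eK_{*-1}(C^*_\alpha G_e)
  \end{tikzcd}
\]
in which the middle horizontal maps are induced by the inclusions $G_v\subset U$.

\begin{lem}\label{lem:trees}
  If all edge groups are torsion-free and a-T-menable, then $N_\alpha(U)$ is the sum of the images of the groups $N_\alpha(G_v)$.
\end{lem}
\begin{proof}
  The images lie in $N_\alpha(U)$ by naturality. Conversely, let $\eta\in N_\alpha(U)$. The outer vertical maps are bijective,
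  so $\partial\eta=0$, and $\eta$ is the image of a family $(\eta_v)$. By exactness of the bottom row, $(\mu^\alpha\eta_v)$
  comes from the edge groups, and therefore from some $\zeta\in\bigoplus_eK_*(BG_e)$. Subtracting the image of $\zeta$ from
  $(\eta_v)$ gives a preimage of $\eta$ in $\bigoplus_vN_\alpha(G_v)$.
\end{proof}

\section{Classes of low degree}

In this section, we collect the known results about low degrees. Recall that a Fredholm representation of $G$ defines an element
$x\in KK^G(\C,\C)$, and that the associated flat Fredholm bundle over $BG$ has an index $\ind x$ which can be paired with
$K_0(BG)$. The following lemma goes back to Mishchenko and Kasparov. We include the proof in order to make clear that it concerns
the reduced algebra.

\begin{lem}\label{lem:flat}
  Let $\eta\in N_r(G)$.
  \begin{enumerate}
    \item If $\eta$ is even, then $\langle\eta,\ind x\rangle=0$ for all $x\in KK^G(\C,\C)$.
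    \item The class $\ch\eta$ is annihilated by the subring of $H^*(G;\Q)$ generated by $H^1(G;\Q)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $j_r$ denote reduced descent. Since assembly is a map of $KK^G(\C,\C)$-modules, we have
  $\mu^r_G(\eta\cap\ind x)=\mu_G^r(\eta)\otimes j_r(x)=0$. Applying $\tau$ proves the first claim.

  For the second claim, consider $a_1,\ldots,a_n\in H^1(G;\Q)$. As assembly commutes with directed unions, we may assume that $G$
  is finitely generated. After rescaling, the $a_i$ then define a homomorphism $G\to\Z^n$. If $\eta$ is odd, we replace it by
  $\eta\times\theta_1\in N_r(G\times\Z)$ and include the generator of $H^1(\Z)$ among the $a_i$. Every class in $K^0(T^n)$ is the
  index of an element of $KK^{\Z^n}(\C,\C)$ \cite{Kas88}. We pull these elements back to $G$ and apply the first claim.
\end{proof}

\begin{thm}[{\cite{HS08}}]\label{thm:hanke-schick}
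  If $\eta\in N_{\max}(G)$, then $\ch\eta$ is annihilated by the subring of $H^*(G;\Q)$ generated by the classes of degree at
  most two.\qed
\end{thm}

No finiteness assumption is needed here, because every element of $N_{\max}(G)$ comes from $N_{\max}(G')$ for some finitely
presented group $G'\to G$.

\begin{thm}[{\cite{OAI26}, see also \cite[Section~9.4.2]{Xie26}}]\label{thm:openai}
  There exist a finitely generated torsion-free group $\Gamma$ and an embedding $j\colon\Z^2\to\Gamma$ such that
  $j_*[T^2]\neq 0$ in $H_2(\Gamma;\Q)$ and $j_*\theta_2\in N_r(\Gamma)$.\qed
\end{thm}

\begin{dfn}
  The \emph{degree} of a class $\eta\in K_*(X)$ of infinite order is the largest $k$ such that $\ch\eta$ has a nonzero component
  in $H_k(X;\Q)$. The \emph{threshold} $\kappa_\alpha\in\N\cup\{\infty\}$ is the infimum of the degrees of all elements of
  infinite order in $N_\alpha(G)$, taken over all groups $G$.
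\end{dfn}

By \eqref{eq:trace} and the three results above, we have $\kappa_r=2$ and $\kappa_{\max}\geq 3$. The maximal conjecture holds for
all groups if and only if $\kappa_{\max}=\infty$.

\section{Kan--Thurston groups}

Fix a connected space $Y$. A \emph{group over $Y$} is a group $G$ together with a map $f\colon BG\to Y$. An \emph{embedding} of
groups over $Y$ is an injective homomorphism which commutes with the maps to $Y$ up to homotopy. We call $(U,u)$ a
\emph{Kan--Thurston group} for $Y$ if $u\colon BU\to Y$ induces an isomorphism in integral homology. In this case, $u$ also
induces an isomorphism in K-homology.

We will use the following form of the Kan--Thurston theorem.

\begin{thm}[{\cite[Theorem~A]{Lea13}}]\label{thm:leary}
  To every simplicial complex $X$ one can associate a locally $\mathrm{CAT}(0)$ cube complex $TX$ and a map $t_X\colon TX\to X$
  which is an isomorphism in integral homology, such that the following holds. If $X'\subset X$ is a subcomplex, then $TX'$ is a
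  totally geodesic subcomplex of $TX$ and $t_X$ restricts to $t_{X'}$. If $X'$ is finite then so is $TX'$, and $TX$ is the union
  of these finite subcomplexes.\qed
\end{thm}

Let $X$ be connected and countable. Then $TX$ is aspherical, and $\pi_1TX'\to\pi_1TX$ is injective for every connected subcomplex
$X'$. If $X'$ is finite, then $\pi_1TX'$ acts freely and cocompactly on a $\mathrm{CAT}(0)$ cube complex, so it is torsion-free
and a-T-menable \cite{NR97}. Both properties pass to directed unions \cite[Proposition~6.1.1]{CCJJV}. Thus, $\pi_1TX$ is
torsion-free and a-T-menable. It is acyclic if $X$ is contractible.

\begin{thm}\label{thm:realization}
  Let $(G_i,f_i)_{i\in I}$ be a countable family of groups over $Y$. Then all $(G_i,f_i)$ embed into one Kan--Thurston group
  $(U,u)$ for $Y$ which satisfies
  \begin{equation}\label{eq:kernel}
    u_*N_\alpha(U)=\sum_{i\in I}(f_i)_*N_\alpha(G_i)\subset K_*(Y)
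  \end{equation}
  for both $\alpha=r$ and $\alpha=\max$. If all $G_i$ are torsion-free, then so is $U$.
\end{thm}
\begin{proof}
  Passing to a mapping cylinder, we may assume that $Y$ is a simplicial complex and that the $f_i$ are the inclusions of disjoint
  subcomplexes $X_i\simeq BG_i$. Let $CX_i$ be the cone on $X_i$, and put
  \[
    \Pi=\pi_1TY,\qquad\Pi_i=\pi_1TX_i,\qquad A_i=\pi_1TCX_i.
  \]
  These groups are torsion-free and a-T-menable, and the $A_i$ are acyclic. Consider the maps
  \[
    \phi_i\colon TX_i\to X_i\times TCX_i,\qquad\phi_i(x)=(t_{X_i}(x),x).
  \]
  Each $\phi_i$ is injective on fundamental groups, because its second component is. It is also an isomorphism in homology,
  because both $t_{X_i}$ and the projection $X_i\times TCX_i\to X_i$ are.

  Let $W$ be obtained from $TY$ by attaching the mapping cylinder of $\phi_i$ along $TX_i\subset TY$, for every $i\in I$. This
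  is a tree of aspherical spaces with $\pi_1$-injective attaching maps, so $W$ is aspherical. Its fundamental group $U$ is the
  fundamental group of a tree of groups with central vertex group $\Pi$, outer vertex groups $G_i\times A_i$, and edge groups
  $\Pi_i$. In particular, $U$ contains all $G_i$, and it is torsion-free if they are.

  We define $u\colon W\to Y$ to be $t_Y$ on $TY$. On the $i$-th cylinder, we let $u$ be the retraction onto $X_i\times TCX_i$,
  followed by the projection to $X_i\subset Y$. The two definitions agree on $TX_i$, and $u$ restricts to $f_i$ on
  $X_i\times\{*\}$. Since all $\phi_i$ are homology isomorphisms, excision gives $H_*(W,TY)=0$. As $u|_{TY}=t_Y$ is a homology
  isomorphism, so is $u$.

  By Lemma~\ref{lem:trees}, $N_\alpha(U)$ is generated by the images of $N_\alpha(\Pi)=0$ and of the groups $N_\alpha(G_i\times
  A_i)$. By Lemma~\ref{lem:products}, $N_\alpha(G_i\times A_i)$ is the image of $N_\alpha(G_i)$. This proves \eqref{eq:kernel}.
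\end{proof}

\section{Finite generation}

The usual embedding of a countable group into a finitely generated one \cite{HNN49} amalgamates along free groups of infinite
rank, and this creates new homology. We will therefore use acyclic subgroups instead.

\begin{prop}\label{prop:finite generation}
  If $Y$ is simply connected, then the group $U$ in Theorem~\ref{thm:realization} can be chosen to be finitely generated.
\end{prop}
\begin{proof}
  Let $A=\pi_1T\Delta^2$. This group is finitely generated, torsion-free, acyclic, and a-T-menable. It is nontrivial because it
  contains $\pi_1T\partial\Delta^2$. Fix $a\in A$ with $a\neq 1$. We call a group over $Y$ \emph{admissible} if it satisfies all
  conclusions of Theorem~\ref{thm:realization}.

  Let $(W,w)$ be admissible and $x\in W$. Take two copies $A',A''$ of $A$, with elements $a',a''$ corresponding to $a$, and
  adjoin the relation $xa'=a''$ to $W*A'*A''$. The resulting group can be written as an amalgam over $\Z$ in two ways:
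  \begin{equation}\label{eq:amalgam}
    W^+=(W*A')*_{xa'=a''}A''=(W*A'')*_{x^{-1}a''=a'}A'.
  \end{equation}
  Since $Y$ is simply connected, $w$ extends to a map $BW^+\to Y$ which is constant on $BA'$ and $BA''$. By
  Lemma~\ref{lem:trees}, $N_\alpha(W^+)$ is the image of $N_\alpha(W)$. Hence Theorem~\ref{thm:realization}, applied to $W^+$
  alone, gives an admissible group containing $W^+$.

  We iterate this step and obtain admissible groups $W_0\subset W_1\subset\cdots$, where the passage from $W_n$ to $W_{n+1}$ uses
  an element $x_n\in W_n$ and copies $A_n',A_n''$ of $A$. By a diagonal enumeration, we may arrange that every element of
  $W_\infty=\bigcup_nW_n$ is one of the $x_n$. The group $W_\infty$ is admissible because homology and assembly commute with
  directed unions.

  Let $D'$ be the subgroup generated by all $A_n'$, and let $D''$ be generated by all $A_n''$. Together they generate $W_\infty$,
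  since $x_n=a_n''(a_n')^{-1}$. By \eqref{eq:amalgam}, $W_n$ generates a free product with $A_n'$, and also with $A_n''$.
  Therefore, $D'$ and $D''$ are both free products of countably many copies of $A$. Such a free product is acyclic. It embeds
  into $A*A$, as the subgroup generated by the conjugates of the first factor by the powers of the element $a$ of the second
  factor. In particular, it is torsion-free and a-T-menable. Now put
  \[
    U=(A*A)*_{D'}W_\infty*_{D''}(A*A).
  \]
  This group is generated by the two copies of $A*A$, and it is torsion-free if $W_\infty$ is. By the Mayer--Vietoris sequence,
  $BW_\infty\to BU$ is a homology isomorphism. As $Y$ is simply connected, obstruction theory shows that the map $BW_\infty\to Y$
  extends to $BU$. Finally, $N_\alpha(U)$ is the image of $N_\alpha(W_\infty)$ by Lemma~\ref{lem:trees}. Thus, $U$ is admissible.
\end{proof}

\section{Homology classes swept out by spheres}

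In order to apply Theorem~\ref{thm:realization}, we need many groups over $Y$ whose assembly maps have a kernel. In this section,
we produce them from a single example.

Let $s_k\in H_k(K(\Q,k);\Q)$ be the class dual to the fundamental cohomology class. We regard a class $c\in H^k(X;\Q)$ as a map
$X\to K(\Q,k)$.

\begin{lem}\label{lem:spherical}
  Let $\eta\in\tilde K_*(X)$ have degree $k$, and choose $c\in H^k(X;\Q)$ with $\langle c,\ch\eta\rangle=1$. Then $c_*\eta=s_k$.
\end{lem}
\begin{proof}
  The rational homology of $K(\Q,k)$ is concentrated in degrees divisible by $k$, and $\ch\eta$ has no components in degree zero
  or in degrees above $k$.
\end{proof}

\begin{lem}\label{lem:sweeping}
  Let $k\geq\kappa_\alpha$ be an integer, and let $e\colon K(\Q,k)\times L\to Y$ be a map, where $L$ is connected and $Y$ is
  rational. Then there is a group $(S,g)$ over $Y$ such that
  \[
    e_*(s_k\times\ch\zeta)\in g_*N_\alpha(S)\qquad\text{for all }\zeta\in K_*(L).
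  \]
  If $\alpha=r$, then we may choose $S$ to be torsion-free and such that $g_*N_{\max}(S)=0$.
\end{lem}
\begin{proof}
  Write $\kappa=\kappa_\alpha$. Choose a group $\Gamma$, a class $\eta\in N_\alpha(\Gamma)$ of degree $\kappa$, and $c\in
  H^\kappa(\Gamma;\Q)$ with $\langle c,\ch\eta\rangle=1$. If $\alpha=r$, we use the group of Theorem~\ref{thm:openai}. Put
  $\Gamma_k=\Gamma\times\Z^{k-\kappa}$ and $\eta_k=\eta\times\theta_{k-\kappa}$. Then $\eta_k$ has degree $k$, and it lies in
  $N_\alpha(\Gamma_k)$ by \eqref{eq:products}. Let $c_k$ be the product of $c$ with a generator of
  $H^{k-\kappa}(T^{k-\kappa};\Z)$, with the sign chosen such that $\langle c_k,\ch\eta_k\rangle=1$. By \eqref{eq:trace} and
  Lemma~\ref{lem:spherical}, we have $(c_k)_*\eta_k=s_k$.

  We may assume that $L$ is a simplicial complex. Define
  \[
    S=\Gamma_k\times\pi_1TL,\qquad g=e\circ(c_k\times t_L)\colon B\Gamma_k\times TL\to Y.
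  \]
  Every $\zeta\in K_*(L)$ is the image of some $\zeta'\in K_*(TL)$. The class $\eta_k\times\zeta'$ lies in $N_\alpha(S)$ by
  \eqref{eq:products}, and $g$ maps it to $e_*(s_k\times\ch\zeta)$.

  Now let $\alpha=r$. Then $S$ is torsion-free. Moreover, $c_k$ is a product of classes of degree at most two, and its powers
  span the image of the rational cohomology of $K(\Q,k)$. By Theorem~\ref{thm:hanke-schick}, the Chern character vanishes on
  $(c_k)_*N_{\max}(\Gamma_k)$. Hence $g_*N_{\max}(S)$ is a torsion group by Lemma~\ref{lem:products}. It is contained in the
  $\Q$-vector space $\tilde K_*(Y)$, so it is zero.
\end{proof}

Let $V=\bigoplus_{k\geq 1}V_k$ be a graded $\Q$-vector space of countable dimension, and let $K(V)$ be a CW model of
$\prod_kK(V_k,k)$. This is a rational H-space. Its rational Pontryagin ring is the free graded commutative algebra $\Sym V$. We
write $I_d(V)\subset\Sym V$ for the ideal generated by all $V_k$ with $k\geq d$.

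A graded linear map $\ell\colon\tilde H_*(G;\Q)\to V$ is a family of classes in the groups $H^k(G;V_k)$, so it defines a map
$f_\ell\colon BG\to K(V)$. We recover $\ell$ by composing $(f_\ell)_*$ with the projection from $\Sym V$ to $V$. Therefore,
$f_\ell$ is injective on $H_k(G;\Q)$ whenever $\ell$ is.

\begin{prop}\label{prop:ideal}
  Fix $\alpha\in\{r,\max\}$. Every group $(G,f)$ over $K(V)$ embeds into a Kan--Thurston group $(U,u)$ for $K(V)$ such that
  \[
    u_*N_\alpha(U)\supset I_{\kappa_\alpha}(V).
  \]
  If $V_1=0$, then $U$ may be chosen finitely generated. If $\alpha=r$, then we may arrange in addition that
  $u_*N_{\max}(U)=f_*N_{\max}(G)$, and that $U$ is torsion-free if $G$ is.
\end{prop}
\begin{proof}
  Let $k\geq\kappa_\alpha$ and $v\in V_k$. The element $v$ defines a map $K(\Q,k)\to K(V)$, and the multiplication of $K(V)$
  turns it into a map
  \[
    e_v\colon K(\Q,k)\times K(V)\to K(V),\qquad(e_v)_*(s_k\times z)=v\cdot z.
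  \]
  As $v$ and $\zeta\in K_*(K(V))$ vary, the products $v\cdot\ch\zeta$ generate $I_{\kappa_\alpha}(V)$ as an abelian group.
  Lemma~\ref{lem:sweeping} provides a group $(S_v,g_v)$ for each of the countably many $v$. We apply
  Theorem~\ref{thm:realization}, and Proposition~\ref{prop:finite generation} if $V_1=0$, to the family consisting of $(G,f)$ and
  all $(S_v,g_v)$. The claims follow from \eqref{eq:kernel}.
\end{proof}

\section{The reduced assembly map}\label{sec:reduced}

We can now show that the restriction on $N_r$ in Lemma~\ref{lem:flat}(2) is attained in an overgroup of any given group.

\begin{thm}\label{thm:reduced}
  Let $G$ be a group, and let $\ell\colon\tilde H_*(G;\Q)\to V$ be a graded linear map. Then $(G,f_\ell)$ embeds into a
  Kan--Thurston group $(U,u)$ for $K(V)$ with the following properties.
  \begin{enumerate}
    \item The kernel of $\mu_U^r$ consists exactly of those classes whose Chern character is annihilated by the subring of
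      $H^*(U;\Q)$ generated by $H^1(U;\Q)$.
    \item If $\mu_G^{\max}$ is rationally injective, then $\mu_U^{\max}$ is injective.
    \item $U$ is torsion-free if $G$ is, and $U$ is finitely generated if $V_1=0$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Take $U$ from Proposition~\ref{prop:ideal} with $\alpha=r$, and recall that $\kappa_r=2$. The ideal $I_2(V)$ is the kernel of
  the map from $\Sym V$ to $H_*(K(V_1,1);\Q)=\Lambda V_1$. Products of classes of degree one, including the empty product,
  separate the points of $\Lambda V_1$. Hence $u_*$ identifies the annihilator in (1) with $I_2(V)$. This annihilator is
  contained in $N_r(U)$ by Proposition~\ref{prop:ideal}, and it contains $N_r(U)$ by Lemma~\ref{lem:flat}.

  If $N_{\max}(G)$ is a torsion group, then its image in the $\Q$-vector space $\tilde K_*(K(V))$ is zero. By
  Proposition~\ref{prop:ideal}, this image equals $u_*N_{\max}(U)$. Since $u_*$ is injective, we obtain (2). Finally, (3) is part
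  of Proposition~\ref{prop:ideal}.
\end{proof}

If $\ell$ is the identity of $\tilde H_*(G;\Q)$, then the whole rational homology of $G$ injects into that of $U$. If instead
$\ell$ is the projection onto $V=\bigoplus_{k\geq 2}H_k(G;\Q)$, then $H^1(U;\Q)=0$ and we get the following statement.

\begin{corl}\label{corl:vanishing}
  Every countable group $G$ embeds into a finitely generated group $U$, which is torsion-free if $G$ is, such that
  $H_k(G;\Q)\to H_k(U;\Q)$ is injective for all $k\geq 2$ and $\mu_U^r$ vanishes on $\tilde K_*(BU)$. If $\mu_G^{\max}$ is
  rationally injective, then $\mu_U^{\max}$ is injective.\qed
\end{corl}

\begin{rem}
  For torsion-free $U$, the map $\mu_U^r$ is the Baum--Connes assembly map, and in the situation of
  Corollary~\ref{corl:vanishing} its image is $\Z\cdot[1]$. By Lemma~\ref{lem:flat}(1), no Fredholm representation of $U$
  detects any class in $\tilde K_0(BU)$. If $G$ is the fundamental group of a closed oriented surface of positive genus, then
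  $H^*(U;\Q)$ is a polynomial ring on one class of degree two, so the almost flat bundles of \cite{HS08} detect every nonzero
  class.
\end{rem}

So far, all our groups have had the homology of an H-space. This is not essential.

\begin{thm}\label{thm:rings}
  Let $H$ be a graded commutative $\Q$-algebra of finite type with $H^0=\Q$ and $H^1=H^2=H^3=0$. Then there is a finitely
  generated torsion-free group $U$ with $H^*(U;\Q)\cong H$ such that $\mu_U^r$ vanishes on $\tilde K_*(BU)$ and $\mu_U^{\max}$ is
  injective.
\end{thm}
\begin{proof}
  Let $(\Lambda W,d)$ be the bigraded minimal model of $H$ \cite{HS79}, and let $Y$ be the corresponding $3$-connected rational
  space. The differential raises the degree by one and lowers the second grading by one, and all cohomology lies in second
  grading zero. Let $E$ be the derivation which multiplies a bihomogeneous element by the sum of its two gradings. Then $E$
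  commutes with $d$, and it acts on $H^n$ as multiplication by $n$.

  Let $L$ be a CW model of $\Map(K(\Q,3),Y)$, with evaluation map $\ev\colon K(\Q,3)\times L\to Y$. Since $S^3\to K(\Q,3)$ is a
  rationalization, $L$ is weakly equivalent to $\Map(S^3,Y)$, and it is connected and rational. We claim that
  \begin{equation}\label{eq:sweep}
    H_{n-3}(L;\Q)\to H_n(Y;\Q),\qquad z\mapsto\ev_*(s_3\times z),
  \end{equation}
  is surjective for all $n\geq 4$. The argument is the familiar use of an Euler derivation on a space with positive weights
  (cf.\ \cite{Goo85}).

  By \cite{Hae82}, the space $L$ has the model $(\Lambda W\otimes\Lambda\bar W,D)$, where $\bar W$ is a copy of $W$ with degrees
  lowered by three. To describe $D$, let $s$ be the derivation with $s(x)=\bar x$ and $s(\bar x)=0$ for $x\in W$. Then $Dx=dx$
  and $D\bar x=-s(dx)$. Up to sign, the dual of \eqref{eq:sweep} sends the class of a cocycle $b\in\Lambda W$ to the class of
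  $s(b)$.

  Let $\iota$ be the derivation of degree three with $\iota(x)=0$ and $\iota(\bar x)=E(x)$. The derivation $\iota s+s\iota$
  agrees with $E$ on $W$, so $\iota s=E$ on $\Lambda W$. The derivation $D\iota+\iota D$ vanishes on $W$, and it maps $\bar x$ to
  $dE(x)-E(dx)=0$. Hence it is zero. Now suppose that $b\in\Lambda W$ is a cocycle of degree $n$ with $s(b)=Db'$. Then
  $E(b)=\iota Db'=-D\iota b'$. Dividing out the differential ideal generated by $\bar W$, we see that $n[b]=0$ in $H^n$. Thus,
  the dual of \eqref{eq:sweep} is injective, and the claim follows.

  Since $L$ is rational, every class in $\tilde H_*(L;\Q)$ is a Chern character. Lemma~\ref{lem:sweeping} therefore gives a
  torsion-free group $(S,g)$ over $Y$ with $g_*N_r(S)=\tilde K_*(Y)$ and $g_*N_{\max}(S)=0$. It remains to apply
  Theorem~\ref{thm:realization} and Proposition~\ref{prop:finite generation} to $(S,g)$.
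\end{proof}

\section{The maximal assembly map and almost flat Fredholm bundles}\label{sec:maximal}

Let $X$ be a finite connected simplicial complex. We refer to \cite[Sections~2 and~4]{Hun21} for $\epsilon$-flat Fredholm bundles
$(E,F)$ over $X$ with underlying unital C*-algebra $B$, and for their indices $\ind F\in K_0(C(X)\otimes B)$. We only need that
such a bundle restricts to an $\epsilon$-flat Fredholm bundle over every subcomplex, and that the index is compatible with
restriction.

We say that $\eta\in K_*(X)$ is \emph{detected over $B$} if for every $\epsilon>0$ there is an $\epsilon$-flat Fredholm bundle
with underlying algebra $B$ such that $\langle\eta,\ind F\rangle\neq 0$. We say that $\eta$ is \emph{detected} if this holds with
an algebra which may depend on $\epsilon$. By \cite[Theorem~9.2]{Hun21}, a detected class has nonzero image in
$K_*(C^*_{\max}\pi_1X)$. The converse holds as well, because the Mishchenko bundle with the zero operator is $\epsilon$-flat for
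all $\epsilon$.

A map $h\colon T^k\to X$ is an \emph{essential torus} if the image of $[T^k]$ in $H_k(\pi_1X;\Q)$ is nonzero.

\begin{thm}\label{thm:maximal}
  The following are equivalent:
  \begin{enumerate}
    \item $\mu_G^{\max}$ is rationally injective for every countable group $G$.
    \item For infinitely many $k$ the following holds: If $G$ is finitely presented and $\Z^k\subset G$ is a subgroup with
      $[T^k]\neq 0$ in $H_k(G;\Q)$, then the Bott class has nonzero image in $K_k(C^*_{\max}G)$.
    \item For infinitely many odd $k$ the following holds: If $U$ is finitely generated, with $\tilde H_*(U;\Z)$ equal to $\Q$ in
      degree $k$ and zero otherwise, then $\mu_U^{\max}$ is nonzero on $K_1(BU)$.
    \item For infinitely many $k$, the class $h_*\theta_k$ is detected for every essential torus $h\colon T^k\to X$ in a finite
      connected simplicial complex.
  \end{enumerate}
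  If these conditions fail, then there is an integer $\kappa\geq 3$ with the following property: Every countable group $G$ embeds
  into a finitely generated group $U$ such that $H_k(G;\Q)\to H_k(U;\Q)$ is injective for all $k\geq\kappa$ and $\mu_U^{\max}$
  vanishes on $\tilde K_*(BU)$.
\end{thm}
\begin{proof}
  It is clear that (1) implies (2) and (3), and the Mishchenko bundle shows that it implies (4). Next, let $\Z^k\subset G$ be as
  in (2). By attaching finitely many cells to $T^k$, we obtain an essential torus in a finite complex with fundamental group $G$
  which induces the given inclusion. Thus, (4) implies (2) by \cite[Theorem~9.2]{Hun21}.

  Now suppose that (1) fails, so that $\kappa=\kappa_{\max}$ is finite. We have $\kappa\geq 3$ by
  Theorem~\ref{thm:hanke-schick}. Given a group $G$, let $\ell$ be the projection onto $V=\bigoplus_{k\geq\kappa}H_k(G;\Q)$. Then
  $I_\kappa(V)$ is the entire augmentation ideal of $\Sym V$. Hence Proposition~\ref{prop:ideal}, applied to $(G,f_\ell)$ with
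  $\alpha=\max$, proves the last assertion of the theorem.

  It remains to show that (2) and (3) fail for all $k\geq\kappa$. We apply Proposition~\ref{prop:ideal} to $G=\Z^k$, with
  $V=H_k(\Z^k;\Q)\cong\Q$ concentrated in degree $k$ and $\ell$ the projection. We obtain a finitely generated group
  $U\supset\Z^k$ with the homology of $K(\Q,k)$, in which $[T^k]$ is rationally nontrivial, and such that $\mu_U^{\max}$ vanishes
  on $\tilde K_*(BU)$. If $k$ is odd, then $U$ violates the condition in (3).

  Finally, write $U$ as the direct limit of finitely presented groups $U_n$. For large $n$, the inclusion $\Z^k\to U$ lifts to
  compatible homomorphisms $\Z^k\to U_n$. These lifts are injective and rationally nontrivial on $[T^k]$, because their
  compositions with $U_n\to U$ are. Since $C^*_{\max}U$ is the direct limit of the algebras $C^*_{\max}U_n$, the Bott class
  vanishes in $K_k(C^*_{\max}U_n)$ for some $n$. This group violates the condition in (2).
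\end{proof}

In practice, one constructs almost flat Fredholm bundles over a specific algebra, such as $\C$ or a $\mathrm{II}_1$-factor. The
reduction to tori respects this choice.

\begin{prop}\label{prop:fredholm tori}
  Fix a unital C*-algebra $B$ and an integer $k\geq 1$. Suppose that $h_*\theta_k$ is detected over $B$ for every essential
  $k$-torus $h$ in a finite connected simplicial complex. Let $X$ be such a complex, and let $\eta\in\tilde K_*(X)$ be a class
  whose image in $K_*(B\pi_1X)$ has infinite order and degree $k$. Then $\eta$ is detected over $B$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:spherical}, there are maps from $B\pi_1X$ and from $T^k$ to $K(\Q,k)$ which send $\eta$ and $\theta_k$ to
  $s_k$. Theorem~\ref{thm:realization} embeds $\pi_1X$ and $\Z^k$ into a Kan--Thurston group $U$ for $K(\Q,k)$. Then $\eta$ and
  $\theta_k$ have the same image in $K_*(BU)$, and $[T^k]\neq 0$ in $H_k(U;\Q)$.

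  Using mapping cylinders, we choose a simplicial model of $BU$ which contains $X$ and a triangulated $T^k$ as subcomplexes.
  There is a finite connected subcomplex $X'\supset X\cup T^k$ in which $\eta$ and $\theta_k$ already agree. The torus is
  essential in $X'$, because $X'\to BU$ factors through $B\pi_1X'$ up to homotopy. By assumption, for every $\epsilon>0$ there is
  an $\epsilon$-flat Fredholm bundle over $X'$, with underlying algebra $B$, whose index pairs nontrivially with $\theta_k$. The
  index of its restriction to $X$ pairs nontrivially with $\eta$.
\end{proof}

\begin{rem}
  The first case of the conditions in Theorem~\ref{thm:maximal} which is not covered by Theorem~\ref{thm:hanke-schick} is that of
  a subgroup $\Z^3\subset G$ with $[T^3]\neq 0$ in $H_3(G;\Q)$. By the proof of Theorem~\ref{thm:maximal}, survival of the Bott
  class in this situation is equivalent to $\kappa_{\max}\geq 4$. We do not know whether this holds.
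\end{rem}

\end{document}
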